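\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
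\DeclareMathOperator{\spanop}{span}

\title[Automorphisms of singular Hessenberg varieties]
{Global vector fields and the automorphism group of singular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the identity component of the automorphism group, including its unipotent radical, for the indecomposable Hessenberg varieties of all regular elements in all Lie types.
In the simply laced types we do the same for an arbitrary element, provided that the Hessenberg scheme has the expected dimension.
The proof combines Bott's theorem with divided differences.
\end{abstract}
\maketitle

\section{Introduction}
A Hessenberg variety is cut out of a flag variety by requiring a fixed element of the Lie algebra to lie in a prescribed subspace.
Let $G$ be a complex simple adjoint group of rank $r\ge2$, with Borel subgroup $B$ and maximal torus $T\subset B$.
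For $x\in\fg$ and a $B$-stable subspace $H$ with $\fb\subseteq H\subseteq\fg$, De Mari, Procesi, and Shayman \cite{DMPS} defined
\[
	X=\Hess(x,H)=\{gB\in G/B\mid \Ad(g^{-1})x\in H\}.
\]
In type A this is the set of complete flags with $xF_i\subseteq F_{h(i)}$ for a Hessenberg function $h$.
We give $X$ the scheme structure defined by these equations.
We assume that $H\ne\fg$ and that $H$ is indecomposable, which means that it contains the sum $H_\Delta$ of $\fb$ and the negative simple root spaces.

The expected dimension of $X$ is $\dim H/\fb$.
If $x$ is regular, then $X$ is a reduced and irreducible variety of this dimension \cite{Precup,AFZ}.
It is smooth when $x$ is also semisimple, but in general it is not even normal.
For nonregular $x$ it may be reducible or nonreduced.

The identity component $\Aut^0(X)$ of the automorphism group has been studied for regular semisimple $x$.
For $H=H_\Delta$ the variety is toric, and $\Aut^0(X)\cong T$ \cite{BKN}.
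Brosnan, Escobar, Hong, Lee, Lee, Mellit, and Sommers \cite{BEHLLMS} reached the same conclusion in all types when $X$ is a divisor in $G/B$.
For every $H$ in type A, Jang, Kuroki, Masuda, Sato, and Zeng \cite{JangEtAl} showed that the reductive part of $\Aut^0(X)$ is $T$.
Masuda, Sato, and Zeng \cite{MSZ} then proved that the unipotent radical is trivial.
These last two arguments rely on the action of a maximal torus, which is not available when $x$ has a nilpotent part.

In this paper we compute $\Aut^0(X)$ for every regular $x$ in every type, and for every $x$ such that $X$ has the expected dimension in types A, D, and E.
Outside two families of spaces $H$, the answer is
\[
	\Aut^0(X)=\{g\in G\mid \Ad(g)x\in\C x\}^0.
\]
For example, this group is $\mathbb G_a^r\rtimes\mathbb G_m$ when $x$ is regular nilpotent.
The first exceptional family is $H=H_\Delta$.
There $\dim\Aut^0(X)$ exceeds the dimension of the centralizer $Z_G(x)$ by the semisimple rank of $Z_G(x_s)$, where $x_s$ is the semisimple part of $x$.
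The second family consists of the other varieties of type A that are defined by conditions of the form $xF_k\subseteq F_{k+1}$ alone.
There the additional automorphisms come from the M\"obius transformations that fix all eigenvalues of $x$.
For regular semisimple $x$ all three cases give a maximal torus, so the theorem of \cite{MSZ} is a special case.
We do not use it in the proof.

The statement cannot be extended to all $x$.
We give a counterexample of excess dimension in type $\mathrm A_4$, and a nonregular counterexample of the expected dimension in type $\mathrm C_2$.

The proof has a cohomological part and an algebraic part.
In the first, Bott's theorem shows that certain cohomology groups of $X$ depend only on the values of the invariant polynomials at $x$.
This reduces the problem to regular $x$, and to sections of $T(G/B)|_X$ that are invariant under $Z_G(x)$.
The weight estimate used here is Kostant's \cite{Kos61}.
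Bott's theorem was combined with Koszul complexes in a similar way by Broer \cite{Broer}, and was applied to Hessenberg varieties in \cite{AFZ,BEHLLMS}.

In the second part we detect sections on smaller Hessenberg schemes, much as \cite{MSZ} detects vector fields on smaller flag varieties.
The variety $\Hess(x,H_\Delta)$ is the closure of a $Z_G(x)$-orbit (see \cite{Balibanu}), and an invariant section on $X$ turns out to be determined by its value at one point of this orbit.
Each edge of the Dynkin diagram imposes linear conditions on that value, of one kind if the corresponding negative root space of height two lies in $H$ and of another kind if it does not.
Comparing the two kinds produces the three cases above.

Section~2 fixes notation and describes vector fields on $X$.
Section~3 compares an arbitrary element with a regular one.
Section~4 studies invariant sections, and Section~5 solves the resulting equations in the centralizer of $x$.
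The main theorem and the counterexamples are in Section~6.

\section{Notation and vector fields}
Write $B=TU$, and let $\fb,\ft,\fn$ be the Lie algebras of $B,T,U$.
Let $\Phi^+$ be the set of roots of $\fn$, with simple roots $\Delta$, half sum $\rho$, and Weyl group $W$.
Choose root vectors $e_\gamma,f_\gamma$ of weights $\gamma,-\gamma$ with $[e_\gamma,f_\gamma]=\gamma^\vee$.
We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots.
In a simply laced root system every root counts as short.
A root of height two is called an \emph{edge}, and is identified with the corresponding bond of the Dynkin diagram.
Thus an edge $\beta$ lies in the support of $\gamma\in\Phi^+$ exactly when $\beta\le\gamma$.

A $B$-module $N$ defines a homogeneous vector bundle on $G/B$.
We denote this bundle and its pullbacks by $N$ as well.
The line bundle whose fibre has weight $-\nu$ is denoted by $L_\nu$.
The bundle $\fg$ is trivial, and we identify $y\in\fg$ with its constant section $g\mapsto\Ad(g^{-1})y$.
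The tangent bundle of $G/B$ is $\fg/\fb$.

The $B$-stable subspaces containing $\fb$ are the spaces
\[
	H_M=\fb\oplus\bigoplus_{\gamma\in M}\C f_\gamma,
\]
where $M$ is a lower ideal of $\Phi^+$.
Let $X_M=\Hess(x,H_M)$ be the zero scheme of the section $x$ of $\fg/H_M$.
It is a local complete intersection when it has the expected dimension $|M|$.
If $x$ is regular, then $\dim X_M=|M|$ for every $M$, and $X_M$ is integral when $\Delta\subseteq M$ \cite{Precup,AFZ}.
From now on we fix $M$ with $\Delta\subseteq M\ne\Phi^+$, put $H=H_M$ and $X=X_M$, and assume $\dim X=|M|$.

The group $\Aut^0(X)$ is an algebraic group whose Lie algebra is the space $H^0(X,TX)$ of derivations of $\cO_X$ \cite{MO}.
A section $\eta$ of $\fg/\fb$ on $X$ is a first-order deformation of the embedding of $X$.
For $y\in\fg$, the deformed embedding lands in $\Hess(x+\eps y,H)$, where $\eps^2=0$, if and only if
\begin{equation}\label{eq:solution}
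	[\eta,x]\equiv y\pmod H\quad\text{on }X.
\end{equation}
In this case we call $(\eta,y)$ a \emph{solution}.
Vector fields on $X$ are the solutions with $y=0$.
Let $E(X)$ be the space of solutions modulo those of the form $(z,[z,x])$ with $z\in\fg$.
Writing $\fz(x)$ for the centralizer of $x$ in $\fg$, we have an exact sequence
\begin{equation}\label{eq:sequence}
	\fz(x)\longrightarrow H^0(X,TX)\longrightarrow E(X)\longrightarrow\fg/[\fg,x],
\end{equation}
whose last map sends $(\eta,y)$ to the class of $y$.

Let $\chi\colon\fg\to\ft/W$ be the adjoint quotient, and put $f=\sum_{\alpha\in\Delta}f_\alpha$.
We use the following results of Kostant \cite{Kos63,Kos78}.
\begin{itemize}
\item The map $\chi$ is smooth at regular elements, and each fibre contains exactly one regular orbit.
The centralizer in $G$ of a regular element is connected and abelian, and that of $f$ is unipotent.
\item The elements of $f+\fb$ are regular.
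The Kostant slice $S\subset f+\fb$ maps isomorphically to $\ft/W$, and the action map $U\times S\to f+\fb$ is an isomorphism.
\item The ring $\C[\fg]$ is free over $\C[\fg]^G$.
The equivariant polynomial maps $\fg\to\fg$ form a free $\C[\fg]^G$-module on the gradients $p_1,\dots,p_r$ of the homogeneous basic invariants.
For regular $x$, the $p_i(x)$ form a basis of $\fz(x)$.
\item The degrees of the $p_i$ are the exponents $1=m_1<m_2\le\dots\le m_r$, and $p_i(f)$ is a combination of the $f_\gamma$ with $\gamma$ of height $m_i$.
\end{itemize}
We take $p_1(\xi)=\xi$.
The equality $m_2=2$ holds only in type A, where we take $p_2(\xi)$ to be the traceless part of the square of the traceless matrix $\xi$.

Call $M$ a \emph{block ideal} if $G$ has type A and all minimal elements of $\Phi^+\setminus M$ are edges.
Put $\cP=\spanop_\C(p_1,\dots,p_r)$ and
\[
	Q_M=
	\begin{cases}
		\cP&\text{if }M=\Delta,\\
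		\spanop(p_1,p_2)&\text{if $M\ne\Delta$ is a block ideal},\\
		\C p_1&\text{otherwise}.
	\end{cases}
\]
Most of the paper is devoted to identifying $E(X)$ with $Q_M$.

\begin{example}\label{ex:block}
Let $G=\mathrm{PGL}_n$, and let $M$ be a block ideal.
Put
\[
	\cK=\{k\mid\alpha_k+\alpha_{k+1}\notin M\},\qquad \kappa(k)=|\{i\in\cK\mid i<k\}|.
\]
Then $X$ is defined by $xF_k\subseteq F_{k+1}$ for $k\in\cK$.
On $X$, the spaces $(1+\eps\kappa(k)x)F_k$ form a flag over $\C[\eps]$.
They define a $Z_G(x)$-invariant section $\eta_0$ of $\fg/\fb$.
Since
\begin{equation}\label{eq:block}
	(1+\eps\kappa(l)x)^{-1}(x+\eps x^2)(1+\eps\kappa(k)x)=x+\eps\bigl(1+\kappa(k)-\kappa(l)\bigr)x^2,
\end{equation}
the pair $(\eta_0,p_2(x))$ is a solution.

This solution can be integrated.
Let $\mu(t)=(at+b)/(ct+d)$ be a M\"obius transformation fixing every eigenvalue of $x$.
Then $cx+d$ is invertible, and $\mu(x)$ has the same Jordan form as $x$.
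For any $g$ with $g\mu(x)g^{-1}=x$, the formula
\begin{equation}\label{eq:mobius}
	F_k\longmapsto g\,(cx+d)^{-\kappa(k)}F_k
\end{equation}
defines an automorphism of $X$, because $ax+b$ and $cx+d$ both map $F_k$ into $F_{k+1}$ for $k\in\cK$.
\end{example}

\section{Comparison with a regular element}
Put $H^\perp=(\fg/H)^*$.
We call a finite-dimensional $B$-module $N$ \emph{neutral} if $G$ acts trivially on $H^i(G/B,\Lambda^pH^\perp\otimes N)$ for all $i$ and $p$.
An extension of neutral modules is neutral.

\begin{lemma}\label{lem:neutral}
The following statements hold.
\begin{enumerate}
\item $H^i(G/B,\Lambda^pH^\perp)=0$ unless $i=p=0$.
\item The module $\fb$ is neutral.
\item If $G$ is simply laced, then $H$ is neutral.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\langle I\rangle$ for the sum of a set $I$ of roots, and let $\nu$ lie in the root lattice.
The bundle $\Lambda^pH^\perp\otimes L_\nu$ is filtered by the line bundles $L_{\nu-\langle\Sigma\rangle}$ with $\Sigma\subseteq\Phi^+\setminus M$ and $|\Sigma|=p$.
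By Bott's theorem \cite{Bott}, such a line bundle is acyclic unless
$\nu-\langle\Sigma\rangle+\rho=w(\lambda+\rho)$
with $w\in W$ and $\lambda$ dominant.
In that case its cohomology is dual to the irreducible module of highest weight $\lambda$.

For $I\subseteq M$, the weight $\rho-\langle\Sigma\cup I\rangle$ has the form $\frac12\sum_{\gamma>0}\pm\gamma$, and so does its image under $w^{-1}$.
Hence
\begin{equation}\label{eq:kostant}
	\lambda\le w^{-1}(\nu+\langle I\rangle),
\end{equation}
with equality only if $\Sigma\cup I=\Phi^+\cap w(-\Phi^+)$.
For $I=\emptyset$, equality forces $w=1$ and $\Sigma=\emptyset$, because $\Sigma$ contains no simple root.
Taking $\nu=0$ proves (1).

Let $\theta_s$ be the highest short root.
Every nonzero dominant element of the root lattice is at least $\theta_s$.
Thus, if $\lambda\ne0$ and $\nu+\langle I\rangle$ is a short root, both sides of \eqref{eq:kostant} equal $\theta_s$.
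It follows that $L_\nu$ is neutral in each of the following cases:
\begin{itemize}
\item[(a)] $\nu+\langle I\rangle=0$ for some $I\subseteq M$;
\item[(b)] $\nu+\langle I\rangle$ is a short root for two different subsets $I\subseteq M$;
\item[(c)] $\nu$ is a short root other than $\theta_s$.
\end{itemize}
Since the highest root is not in $M$, cases (a) and (c) prove (3).

For (2), it remains to treat $L_{-\gamma}$ for the long positive roots $\gamma$ that are not sums of distinct simple roots.
These roots are
\[
	\epsilon_i+\epsilon_j\ \text{ in type }\mathrm B_r,\qquad
	(\epsilon_i-\epsilon_r)+(\epsilon_i+\epsilon_r)\ \ (i<r)\ \text{ in type }\mathrm C_r.
\]
Each is displayed as a sum of two different short roots, both of which are sums of distinct simple roots.
So (b) applies.
In type $\mathrm F_4$, with roots written by their coefficients, the same argument covers
\begin{gather*}
	0110+0010,\quad 1110+0010,\quad 1110+0110,\\
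	0111+0011,\quad 1111+0011,\quad 1111+0111.
\end{gather*}
The other three roots are $1242$, $1342$, and $2342$.
Each exceeds both of the short roots $1231$ and $1232$ by a sum of distinct simple roots, so (b) applies again.

In type $\mathrm G_2$, let $\alpha$ be the long and $\delta$ the short simple root, and put $\beta=\alpha+\delta$.
We must show that $N=\C e_{\alpha+3\delta}\oplus\C e_{2\alpha+3\delta}$ is neutral.
If $\beta\in M$, use (b) with $I=\{\delta\},\{\delta,\beta\}$ for the first root and with $I=\{\beta\},\{\alpha,\delta\}$ for the second.
If $M=\Delta$, put $H'=H\oplus\C f_\beta$.
The quotient of $\Lambda^pH^\perp\otimes N$ by $\Lambda^pH'^\perp\otimes N$ is $\Lambda^{p-1}H'^\perp\otimes N\otimes L_{-\beta}$.
Both $H'$ and $N$ are modules for the minimal parabolic subgroup $P_\alpha$, while $L_{-\beta}$ has degree $-1$ on the fibres of $G/B\to G/P_\alpha$.
So the quotient is acyclic, as in \cite{Demazure}, and we are reduced to the previous case.
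\end{proof}

Let $\pi\colon G\times^BH\to\fg$ be the map $[g,\xi]\mapsto\Ad(g)\xi$, so that $X=\pi^{-1}(x)$.
Consider the schemes $F=\chi^{-1}(\chi(x))$ and $\widetilde F=\pi^{-1}(F)$.
The basic invariants have no common zero on $\ft\setminus\{0\}$, so they form a regular sequence in $\C[H]$, and $\chi|_H$ is flat.
Thus $X\subset G/B$ and $\widetilde F\subset G/B\times F$ are zero schemes of regular sections of $\fg/H$.
Their Koszul resolutions and Lemma~\ref{lem:neutral}(1) give
\begin{equation}\label{eq:acyclic}
	H^0(X,\cO)=\C,\qquad H^0(\widetilde F,\cO)=\C[F],\qquad H^{>0}(X,\cO)=H^{>0}(\widetilde F,\cO)=0.
\end{equation}
For regular $x$, the assertion about $X$ is a theorem of \cite{AFZ}.

\begin{proposition}\label{prop:comparison}
If $N$ is neutral, then restriction $H^i(\widetilde F,N)^G\to H^i(X,N)$ is an isomorphism for every $i$.
\end{proposition}
\begin{proof}
Put $A=\C[\fg]$ and $A_0=A^G$.
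The cohomology of $N$ on $G\times^BH$ is computed by the Chevalley--Eilenberg complex
\[
	C=(\Lambda^\bullet\fn^*\otimes\C[G\times H]\otimes N)^T.
\]
This is a bounded complex of $G$-equivariant $A$-modules, nonnegatively graded by the degree on $H$.
Let $D$ be the cone of $C^G\otimes_{A_0}A\to C$.
Its invariant part $D^G$ is acyclic.
We claim that $D$ itself is acyclic.

Let $\C_0$ be the residue field of $A$ at the origin.
Since $\operatorname{Tor}^A_p(\C[H],\C_0)=\Lambda^pH^\perp$ and $N$ is neutral, $G$ acts trivially on the cohomology of $C\otimes^L_A\C_0$.
Since $A$ is free over $A_0$, we have
\[
	(C^G\otimes_{A_0}A)\otimes^L_A\C_0=C^G\otimes^L_{A_0}\C_0,
\]
on which $G$ also acts trivially.
Hence $G$ acts trivially on the cohomology of $D\otimes^L_A\C_0$.
Suppose that $D$ is not acyclic, and take the lowest degree of the grading in which it has cohomology.
The Koszul resolution of $\C_0$ shows that $D$ and $D\otimes^L_A\C_0$ have the same cohomology in that degree.
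This cohomology is therefore $G$-invariant, which contradicts the acyclicity of $D^G$.

Now let $Y$ be $F$ or $\{x\}$.
It is cut out of $\fg$ by a regular sequence that remains regular on $G\times^BH$.
For $Y=\{x\}$ this is the hypothesis $\dim X=|M|$.
By the claim,
\[
	H^i(\pi^{-1}(Y),N)=H^i(C\otimes^L_A\C[Y])=H^i\bigl(C^G\otimes^L_{A_0}\C_{\chi(x)}\bigr)\otimes_\C\C[Y].
\]
These identifications are compatible with restriction, and $\C[F]^G=\C$.
\end{proof}

By \eqref{eq:acyclic}, we have $H^0(\widetilde F,\fg)^G=\cP$.
Let $\xi$ denote the tautological section of $H$ on $\widetilde F$.
Let $\widetilde E$ be the space of pairs $(\varphi,p)\in H^0(\widetilde F,\fg/\fb)^G\times\cP$ with $[\varphi,\xi]\equiv p(\xi)\pmod H$, modulo the pairs $(p',0)$ with $p'\in\cP$.
This space depends only on $M$ and $\chi(x)$.

\begin{corollary}\label{cor:comparison}
\leavevmode
\begin{enumerate}
\item Every section of $\fg/\fb$ on $X$ is the sum of a constant section and a $Z_G(x)$-invariant section.
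\item If $G$ is simply laced, then $(\varphi,p)\mapsto(\varphi|_X,p(x))$ is an isomorphism $\widetilde E\to E(X)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The boundary in $H^1(X,\fb)$ of a section of $\fg/\fb$ comes from $H^1(\widetilde F,\fb)^G$, since $\fb$ is neutral.
By \eqref{eq:acyclic}, the latter space is a quotient of $H^0(\widetilde F,\fg/\fb)^G$.
A section with zero boundary is constant.
This proves (1).

The complex $\fb\to H$, $\zeta\mapsto[\zeta,\xi]$, placed in degrees $0$ and $1$, is quasi-isomorphic to
\[
	\fg\longrightarrow\fg/\fb\oplus\fg\longrightarrow\fg/H,\qquad
	z\mapsto(z,[z,\xi]),\quad(\eta,y)\mapsto[\eta,\xi]-y.
\]
By \eqref{eq:acyclic}, its first hypercohomology on $X$ is $E(X)$, and the invariant part of its first hypercohomology on $\widetilde F$ is $\widetilde E$.
Since $\fb$ and $H$ are neutral, (2) follows from Proposition~\ref{prop:comparison} and the five lemma.
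\end{proof}

\section{Invariant sections and divided differences}
In this section and the next, $x$ is regular.
After conjugation we may assume $x\in S$.
Put $J=Z_G(x)$ and $\fj=\fz(x)$, and let $o\in X_\Delta$ be the base point of $G/B$.

Let $H_\Delta^\circ\subset H_\Delta$ be the open set on which the coefficient $a_\alpha$ of $f_\alpha$ is nonzero for every $\alpha\in\Delta$.
As $G$ is adjoint, the action map $B\times S\to H_\Delta^\circ$ is an isomorphism.
Hence $J\cap B=1$, and $J\cdot o\cong J$ is open and dense in $X_\Delta$.
The orthogonal complement of $\fb+[\fg,x]$ for the Killing form is $\fn\cap\fj=0$.
This gives the first equality below, and the second follows from it by counting dimensions:
\begin{equation}\label{eq:transversal}
	\fb+[\fg,x]=\fg,\qquad\{v\in\fg\mid[v,x]\in H_\Delta\}=\fb\oplus\fj.
\end{equation}

Let $R$ be the coordinate ring of the fibre of $\ft\to\ft/W$ over $\chi(x)$.
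The divided differences $\partial_\alpha=(1-s_\alpha)/\alpha$, for $\alpha\in\Delta$, act on $\C[\ft]$ and on $R$.
For $K\subseteq\Delta$, let $P_K$, $W_K$, and $\Phi_K^+$ be the corresponding parabolic subgroup, Weyl group, and set of positive roots.
Let $\chi_K\colon\fp_K\to\ft/W_K$ be the projection to the Levi factor followed by its adjoint quotient.
Let $Z_K\subset G/P_K$ be the zero scheme of the section $x$ of $\fg/\fp_K$.

\begin{lemma}\label{lem:functions}
If $M'$ is a lower ideal with $K\subseteq M'\subseteq\Phi_K^+$, then $\chi_K$ induces an isomorphism $R^{W_K}\cong H^0(X_{M'},\cO)$.
Restriction maps between these rings correspond to inclusions of subrings of $R$.
\end{lemma}
\begin{proof}
The map
\[
	G\times^{P_K}(\fp_K\cap\fg^{\rm reg})\longrightarrow\fg^{\rm reg}\times_{\ft/W}\ft/W_K
\]
is proper, has finite fibres, and is bijective over the regular semisimple elements.
Its target is smooth, so it is an isomorphism by Zariski's main theorem.
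Hence $Z_K=\Spec R^{W_K}$.
Inside the flag bundle $X_{\Phi_K^+}\to Z_K$, the scheme $X_{M'}$ is cut out by a regular section of $\fp_K/H_{M'}$.
The higher terms of its Koszul resolution are acyclic on the fibres, by the proof of Lemma~\ref{lem:neutral}(1) applied to the Levi subgroup.
Thus $H^0(X_{M'},\cO)=H^0(Z_K,\cO)$.
The last assertion holds because $\chi_K|_{\fp_{K'}}$ factors through $\chi_{K'}$ for $K'\subseteq K$.
\end{proof}

We next describe the $J$-invariant sections on $X_\Delta$.
For $v\in\fg$, define a $B$-equivariant map $\hat v\colon H_\Delta^\circ\to\fg/\fn$ by
\[
	\hat v(\Ad(b)s)=\Ad(b)v\qquad(b\in B,\ s\in S).
\]
For $\mu=\sum\mu_\alpha\alpha$, write $a^\mu=\prod a_\alpha^{\mu_\alpha}$.
For $\gamma\in\Phi^+\cup\{0\}$, the component of $\hat v$ of weight $-\gamma$ is a combination of Laurent monomials $a^\mu$ whose coefficients are polynomials on $\fb$.
By $T$-equivariance, only exponents $\mu\ge\gamma$ occur.
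Hence $\hat v$ extends to $H_\Delta$.
It defines a $J$-invariant section $g\mapsto\hat v(\Ad(g^{-1})x)$ of $\fg/\fn$ on $X_\Delta$, with value $v$ at $o$, which we also call $\hat v$.
As $J\cdot o$ is dense, every $J$-invariant section of $\fg/\fb$ on $X_\Delta$ is the image of some $\hat v$.

Define polynomials $v_\gamma\in\C[\ft]$ by
\[
	\hat v\Bigl(\sum_{\alpha\in\Delta}a_\alpha f_\alpha+t\Bigr)\equiv\sum_{\gamma\in\Phi^+}a^\gamma v_\gamma(t)f_\gamma\pmod\fb.
\]
For $\delta\in\Delta$, the element $\exp(-\delta(t)e_\delta)$ of $U$ conjugates $f+t$ to $f+s_\delta t$.
Equivariance therefore gives
\begin{equation}\label{eq:divided}
	\partial_\delta v_\gamma=\sum_{k\ge1}\frac{n_k}{k!}(-\delta)^{k-1}v_{\gamma+k\delta}.
\end{equation}
Here $k$ runs over the integers for which $\gamma+k\delta$ is a root, and $n_k\ne0$ is defined by $(\ad e_\delta)^kf_{\gamma+k\delta}=n_kf_\gamma$.
In particular, $v_\alpha$ is $s_\alpha$-invariant for $\alpha\in\Delta$.
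We have $\hat v(\xi)\equiv v_\alpha(\chi_\alpha(\xi))\,\xi\pmod\fb$ for $\xi\in\C f_\alpha+\ft$, and the $B$-conjugates of these elements are dense in $\fp_\alpha$.
Consequently
\begin{equation}\label{eq:lines}
	\hat v\equiv v_\alpha\,x\pmod\fb\quad\text{on }X_{\{\alpha\}}.
\end{equation}
The section $x$ of the line bundle $\fp_\alpha/\fb$ is not a zero divisor on the Cohen--Macaulay curve $X_{\{\alpha\}}$, because its zero scheme $X_\emptyset$ is finite.
So \eqref{eq:lines} determines the class of $v_\alpha$ in $R$.

\begin{lemma}\label{lem:upward}
Let $\beta=\alpha+\alpha'$ be an edge with $|\alpha|\ge|\alpha'|$.
If $\partial_{\alpha'}v_\alpha=0$ in $R$, then $v_\gamma=0$ in $R$ for all $\gamma\ge\beta$, and $f_\gamma$ does not occur in $v$ for any such $\gamma$.
\end{lemma}
\begin{proof}
The second assertion follows from the first.
Indeed, if $\chi(t)=\chi(x)$, then $f+t=\Ad(u)x$ for some $u\in U$, and $\hat v(f+t)=\Ad(u)v$.
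Moreover, the span of $\fb$ and the $f_\gamma$ with $\gamma\not\ge\beta$ is $U$-stable.

Suppose first that $G$ is not of type $\mathrm G_2$.
We use induction on the height of $\gamma\ge\beta$.
Let $\sigma$ be the sum of the simple roots in the support of $\gamma$.
It is a root with $|\sigma|\le|\gamma|$.
Choose $\delta\in\Delta$ as follows.
\begin{itemize}
\item If $\gamma\ne\sigma$, then $(\gamma,\gamma-\sigma)>0$. Take $\delta\le\gamma-\sigma$ with $(\gamma,\delta)>0$.
\item If $\gamma=\sigma\ne\beta$, take an end vertex of the support other than $\alpha$ and $\alpha'$.
\item If $\gamma=\beta$, take $\delta=\alpha'$.
\end{itemize}
In each case $\gamma-\delta$ is a root, and $\partial_\delta v_{\gamma-\delta}=0$ in $R$ by induction or by hypothesis.
If $(\gamma,\delta)>0$, then $\gamma+\delta$ is not a root, and \eqref{eq:divided} gives $v_\gamma=0$ in $R$.

Otherwise $\gamma=\sigma$, and $\delta$ is a short end vertex of the support with a long neighbour.
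The support then has type $\mathrm B_k$ for some $k\ge2$, with $\gamma=\epsilon_1$ and $\delta=\epsilon_k$.
Put $q=v_{\epsilon_1+\epsilon_k}$.
By \eqref{eq:divided}, we have $v_\gamma=c\,\epsilon_kq$ in $R$ for some constant $c$.
The same formula shows that $v_\gamma$ is $S_k$-invariant and that $q$ is $S_{k-1}$-invariant.
With $\partial_i=\partial_{\epsilon_i-\epsilon_{i+1}}$, it also shows that $\partial_1\cdots\partial_{k-1}q$ is a multiple of $\partial_1v_{\epsilon_1+\epsilon_2}=0$.
Now $R^{S_{k-1}}$ is free over $R^{S_k}$ with basis $1,\epsilon_k,\dots,\epsilon_k^{k-1}$, and $\partial_1\cdots\partial_{k-1}$ extracts the last coefficient up to sign.
So $\epsilon_kq$ lies in the span of $\epsilon_k,\dots,\epsilon_k^{k-1}$, whereas $v_\gamma$ lies in the span of $1$.
Hence $v_\gamma=0$ in $R$.

In type $\mathrm G_2$, write $\delta=\alpha'$, $q_k=v_{\alpha+k\delta}$, and $q=v_{2\alpha+3\delta}$.
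Rescale the root vectors of the nonsimple roots so that the constants $n_k$ relating these polynomials are $1$.
The hypothesis becomes $6q_1-3\delta q_2+\delta^2q_3=0$ in $R$.
Applying $\partial_\alpha$, then $\partial_\delta$, and then $\partial_\alpha$ again, we obtain in turn
\[
	3q_2-(\alpha+2\delta)q_3+(\alpha+\delta)^2q=0,\qquad 2q_3-(2\alpha+3\delta)q=0,\qquad q=0.
\]
Thus $q=q_3=q_2=q_1=0$ in $R$.
\end{proof}

\begin{lemma}\label{lem:detection}
Restriction $H^0(X,\fg/\fb)\to H^0(X_\Delta,\fg/\fb)$ is injective.
\end{lemma}
\begin{proof}
We first show that $H^0(X_\Delta,\fg/\fb\otimes L_{-\beta})=0$ for every edge $\beta=\alpha+\alpha'$.
As $x$ varies in $S$, the varieties $X_\Delta$ form a flat projective family.
Conjugation combined with scaling contracts $S$ to $f$.
By semicontinuity we may therefore assume $x=f$, so that $J$ is unipotent.

If the space were nonzero, it would contain a nonzero $J$-invariant element.
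Multiplying it by the section $a_\alpha a_{\alpha'}$ of $L_\beta$ gives a nonzero invariant section $\hat v$ of $\fg/\fb$ that vanishes on $X_{\{\delta\}}$ for every $\delta\in\Delta$.
By \eqref{eq:lines}, every $v_\delta$ is zero in $R$.
By Lemma~\ref{lem:upward}, so is every $v_\gamma$.
Evaluating at a point of $\Spec R$ gives $v\in\fb$, a contradiction.

Now pass from $M$ to $\Delta$ by removing one maximal root at a time.
When $\gamma$ is removed, the smaller variety is the zero divisor of a section of $L_\gamma$ on the larger one, and both varieties are integral.
Start with a nonzero section $\eta$ on $X$.
At each step, divide by the largest possible power of the defining section and then restrict.
The result is a nonzero section of $\fg/\fb\otimes L_{-\mu}$ on $X_\Delta$, where $\mu$ is a sum of nonsimple positive roots.
If $\eta|_{X_\Delta}=0$, then $\mu\ne0$, so $\mu\ge\beta$ for some edge $\beta$.
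Multiplication by $a^{\mu-\beta}$ then contradicts the vanishing just proved.
\end{proof}

\begin{proposition}\label{prop:edges}
Let $\eta\in H^0(X,\fg/\fb)$ be $J$-invariant, and let $v\in\fg$ represent its value at $o$.
If $f_\gamma$ occurs in $w=[v,x]$, then no edge in the support of $\gamma$ belongs to $M$.
\end{proposition}
\begin{proof}
Let $\beta=\alpha+\alpha'\in M$ be an edge with $|\alpha|\ge|\alpha'|$.
By Lemma~\ref{lem:upward}, it suffices to prove that $\partial_{\alpha'}w_\alpha=0$ in $R$.
The bundle $\fb/\fn$ is trivial.
By \eqref{eq:acyclic} for $X$ and for $X_\Delta$, we can therefore lift $\eta$ to a section $\tilde\eta$ of $\fg/\fn$ whose restriction to $X_\Delta$ is $\hat v$.

Let $\tau\colon G/B\to G/P_\alpha$ be the projection, and let $\fn_\alpha$ be the nilradical of $\fp_\alpha$.
Choose $h\in\ft$ with $\alpha(h)=1$, and let $\underline h$ be the $G$-invariant section $g\mapsto h$ of $\fb/\fn$.
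On a fibre of $\tau$ we have $\fn/\fn_\alpha\cong\cO(-2)$.
Hence $\fg/\fn$ has no higher cohomology on the fibre, and its sections contain $\fg/\fn_\alpha$ with codimension one.
The section $\underline h$ is not in this subspace, since an element lying in every Borel subalgebra of $\fp_\alpha$ has zero $\mathfrak{sl}_2$-component.
Therefore
\[
	\tau_*(\fg/\fn)=\fg/\fn_\alpha\oplus\cO\,\underline h,
\]
equivariantly and compatibly with base change.

Put $K=\{\alpha,\alpha'\}$ and $M'=K\cup\{\beta\}$.
Since $|\alpha|\ge|\alpha'|$, the space $H_{M'}$ is $P_\alpha$-stable.
So $X_{M'}=\tau^{-1}(Y)$ for a closed subscheme $Y\supseteq Z_{\{\alpha\}}$.
By Lemma~\ref{lem:functions}, we can write
\[
	\tilde\eta|_{X_{M'}}=\zeta+c\,\underline h,\qquad\zeta\in H^0(Y,\fg/\fn_\alpha),\quad c\in R^{W_K}.
\]
The restriction of $\zeta$ to $Z_{\{\alpha\}}$ is $J$-invariant, because $\hat v$ is.
The vector field $x$ vanishes on the scheme $Z_{\{\alpha\}}$, so it acts on sections over that scheme by the bracket.
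Thus $[\zeta,x]=0$ in $\fg/\fn_\alpha$ there, and
\[
	[\hat v,x]\equiv c\,[\underline h,x]\equiv-c\,x\pmod\fb\quad\text{on }X_{\{\alpha\}}.
\]
These brackets are well defined modulo $\fb$, since $[\fn,H_\Delta]\subseteq\fb$.
On $X_\Delta$ we have $[\hat v,x]\equiv\hat w\pmod\fb$, as both sides are $J$-invariant and agree at $o$.
Now \eqref{eq:lines} gives $w_\alpha=-c\in R^{W_K}$.
Since $R^{W_K}$ is the image of $\C[\ft]^{W_K}$, it is killed by $\partial_{\alpha'}$.
\end{proof}

\section{The centralizer of a regular element}
Grade $\fg$ by height.
The \emph{leading term} of a nonzero element is its nonzero component of lowest degree.
For a subspace $V$, let $\gr V$ be the span of the leading terms of its elements, so that $\dim\gr V=\dim V$.
The leading term of $x$ is $f$.
Hence $\gr\fj\subseteq\fz(f)$, and equality holds by dimension.

\begin{lemma}\label{lem:support}
Let $y\in\fz(f)$ be nonzero and homogeneous of degree $-m$, where $m\ge2$.
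Say that $\gamma$ occurs if $f_\gamma$ has nonzero coefficient in $y$.
\begin{enumerate}
\item If $m\ge3$ and the edges are divided into two nonempty classes, then the support of some occurring root contains edges of both classes.
\item For any adjacent $\alpha,\alpha'\in\Delta$, some occurring root is at least $s_\alpha\alpha'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\gamma$ occurs, and that a simple root $\delta$ outside its support is adjacent to a vertex $\delta_0$ of the support.
Then $\gamma+\delta$ is a root.
Since $f_{\gamma+\delta}$ has coefficient zero in $[f,y]$, a second root $\gamma'=\gamma+\delta-\delta'$ occurs, where $\delta'\ne\delta$ is simple.
The support of $\gamma'$ is connected, so it contains the edge $\delta+\delta_0$.
If $m\ge3$, it also shares an edge with the support of $\gamma$.
Indeed, otherwise $\gamma'=\delta+(m-1)\delta_0$ and $\gamma=\delta'+(m-1)\delta_0$, and the Dynkin diagram would have two multiple bonds.

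As the diagram is connected, it follows that every edge lies in the support of an occurring root.
If $m\ge3$ and each such support meets only one class, it also follows that adjacent edges belong to the same class.
This proves (1), and it proves (2) when $s_\alpha\alpha'$ has height two.

It remains to prove (2) when $s_\alpha\alpha'$ has larger height.
In types B and C, the integer $m$ is odd and $y$ is a multiple of the $m$th power of the matrix $f$ in the standard representation.
So every root of height $m$ occurs, and one of them lies above the root $s_\alpha\alpha'$ of height three.
In types $\mathrm F_4$ and $\mathrm G_2$ we have $m\ge5$, and every root of height at least five lies above $s_\alpha\alpha'$.
\end{proof}

By \eqref{eq:acyclic}, we may regard $H^0(X,H)$ and $H^0(X,\fb)$ as subspaces of $\fg$.

\begin{lemma}\label{lem:line}
We have $H^0(X,H)=\C x$ and $H^0(X,\fb)=0$.
Moreover, every $y\in\fg$ with $[\fj,y]\subseteq\C x$ lies in $\fj$.
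\end{lemma}
\begin{proof}
We use the following observation twice.
If a homogeneous element $y_0\notin\fz(f)$ satisfies $[f,y_0]\in\C f$, then it is a nonzero multiple of the grading element $\rho^\vee$, and so
\begin{equation}\label{eq:grading}
	[\fz(f),y_0]=\fz(f)\ne\C f.
\end{equation}

Put $V=H^0(X,H)$.
Choose a minimal lower ideal $M'$ with $\Delta\subseteq M'\subseteq M$ and $V\subseteq H^0(X_{M'},H_{M'})$.
As $H_{M'}\ne\fg$, it is not stable under some $P_\alpha$.
Then
\[
	H_{M''}=\bigcap_{p\in P_\alpha}\Ad(p)H_{M'}
\]
defines a strictly smaller ideal $M''$.
If $gB\in X_{M''}$, then $gP_\alpha/B\subseteq X_{M'}$, so $\Ad(g^{-1})V\subseteq H_{M''}$.
By minimality, some simple root $\alpha'$ is missing from $M''$.
Then $M'$ does not contain the whole $\alpha$-string through $\alpha'$, so $\alpha'$ is adjacent to $\alpha$ and $s_\alpha\alpha'\notin M'$.
Evaluation at $o$ gives $V\subseteq H_{M'}$.
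Lemma~\ref{lem:support}(2) now shows that $\gr V\cap\fz(f)=\C f$.

The space $V$ is $\fj$-stable, so $\gr V$ is $\fz(f)$-stable.
If $\gr V\ne\C f$, the nilpotence of $\ad f$ provides a homogeneous $y_0\in\gr V\setminus\C f$ with $[f,y_0]\in\C f$.
Then \eqref{eq:grading} gives $\fz(f)\subseteq\gr V$, a contradiction.
Hence $V=\C x$.
Since $x\notin\fb$, we also get $H^0(X,\fb)=0$.

Finally, if $[\fj,y]\subseteq\C x$, the leading term $y_0$ of $y$ satisfies $[\fz(f),y_0]\subseteq\C f$.
So $y_0\in\fz(f)$ by \eqref{eq:grading}.
The space of such $y$ thus has dimension at most $r$, and it contains $\fj$.
\end{proof}

\begin{proposition}\label{prop:solutions}
Every class in $E(X)$ contains a solution $(\eta,y)$ with $\eta$ invariant under $J$.
Sending the class to $y$ defines an isomorphism
\[
	E(X)\cong\{p(x)\mid p\in Q_M\}.
\]
\end{proposition}
\begin{proof}
Such a representative exists by Corollary~\ref{cor:comparison}(1).
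By \eqref{eq:solution}, the section $y$ of $\fg/H$ is then $J$-invariant.
So $[\fj,y]\subseteq H^0(X,H)$, and Lemma~\ref{lem:line} gives $y\in\fj$.
If a constant section $z$ of $\fg/\fb$ is $J$-invariant, then $[z,x]\in H^0(X,\fb)=0$.
Hence the map $E(X)\to\fj$ is well defined.
Its image contains $x$, because $(0,x)$ is a solution.

Let $v$ represent the value of $\eta$ at $o$, and put $w=[v,x]$.
Evaluating \eqref{eq:solution} at $o$ gives $y-w\in H$.
All edges in the support of a root of $M$ belong to $M$.
By Proposition~\ref{prop:edges}, no edge in the support of a root occurring in $w$ does.
Thus $w\in H$ implies $w\in H_\Delta$.
Furthermore,
\begin{equation}\label{eq:rigid}
	w\in H_\Delta\quad\Longrightarrow\quad\eta\in\fj.
\end{equation}
Indeed, by \eqref{eq:transversal}, the section $\eta$ then agrees with an element of $\fj$ at $o$, hence on $X_\Delta$, and hence on $X$ by Lemma~\ref{lem:detection}.
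Taking $y=0$, we see that $E(X)\to\fj$ is injective.
We find its image in three cases.

\emph{Case 1: $M=\Delta$.}
Given $y\in\fj$, choose $v$ with $[v,x]\equiv y\pmod\fb$, using \eqref{eq:transversal}.
Then $(\hat v,y)$ satisfies \eqref{eq:solution} at $o$, and hence everywhere by invariance.
So the image is $\fj$.

\emph{Case 2: $M$ contains every edge.}
Then $w\in H_\Delta$, so $\eta\in\fj$.
Therefore $y\in H^0(X,H)=\C x$.

\emph{Case 3: $M$ contains some edges and omits others.}
No root $\gamma$ with $f_\gamma$ occurring in $y=(y-w)+w$ has edges of both kinds in its support.
By Lemma~\ref{lem:support}(1), the leading term of a nonzero $y$ has degree $-1$ or $-2$.
So $y\in\C x$ outside type A, and $y\in\spanop(x,p_2(x))$ in type A.
If $M$ is a block ideal, then $p_2(x)$ is in the image by Example~\ref{ex:block}.

It remains to exclude $y=p_2(x)$ when $G$ has type A and $M$ is not a block ideal.
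Let $M_0\supsetneq M$ be the block ideal with the same edges as $M$.
Let $\eta_0$ be the section on $X_{M_0}$ from Example~\ref{ex:block}, and define $w_0$ from $\eta_0$ as above.
Both $w$ and $w_0$ are congruent to $p_2(x)$ modulo $H_{M_0}$.
By Proposition~\ref{prop:edges} we get $w-w_0\in H_\Delta$, and \eqref{eq:rigid} gives $\eta-\eta_0|_X\in\fj$.
Thus $(\eta_0|_X,p_2(x))$ is a solution for $M$.

Let $\alpha_k+\dots+\alpha_l$ be a minimal element of $M_0\setminus M$.
Then $xF_k\subseteq F_l$ is one of the conditions defining $X$, and $\kappa(k)=\kappa(l)$.
By \eqref{eq:block}, it follows that $x^2F_k\subseteq F_l$ on $X$.
Take a lower triangular matrix $\xi\in H$ with the eigenvalues of $x$ on the diagonal and general entries in the permitted positions below it.
This matrix is regular, so it is conjugate to $x$ and defines a point of $X$.
But
\[
	(\xi^2)_{l+1,k}=\sum_{i=k+1}^l\xi_{l+1,i}\,\xi_{i,k}\ne0,
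\]
since all positions in this sum are permitted by minimality.
This is a contradiction.
\end{proof}

\section{Main theorem}
\begin{theorem}\label{thm:main}
Let $G$ be a complex simple adjoint group, let $M$ be a lower ideal with $\Delta\subseteq M\ne\Phi^+$, and let $X=\Hess(x,H_M)$.
Assume either that $x$ is regular, or that $G$ is simply laced and $\dim X=|M|$.
Then there is an exact sequence of vector spaces
\[
	0\longrightarrow\fz(x)\longrightarrow H^0(X,TX)\longrightarrow\{p\in Q_M\mid p(x_s)=0\}\longrightarrow0.
\]
The group $\Aut^0(X)$ is described as follows.
\begin{enumerate}
\item If $M$ is neither $\Delta$ nor a block ideal, then
\[
	\Aut^0(X)=\{g\in G\mid\Ad(g)x\in\C x\}^0.
\]
\item If $M\ne\Delta$ is a block ideal and $x$ has $\ell$ distinct eigenvalues, then $\Aut^0(X)$ is generated by the automorphisms \eqref{eq:mobius}, and
\[
	\dim\Aut^0(X)=\dim Z_G(x)+\max(0,3-\ell).
\]
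\item If $M=\Delta$, then $\dim\Aut^0(X)-\dim Z_G(x)$ is the semisimple rank of $Z_G(x_s)$.
If moreover $x$ is regular and $J=Z_G(x)$, then
\[
	\Aut^0(X)\cong J\rtimes(N_G(J)/J)^0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x'$ be a regular element with semisimple part $x_s$, and put $X'=\Hess(x',H)$.
Proposition~\ref{prop:comparison} and Lemma~\ref{lem:line} give $H^0(X,\fb)\cong H^0(X',\fb)=0$.
So the first map in \eqref{eq:sequence} is injective.

If $x$ is regular, Proposition~\ref{prop:solutions} identifies $E(X)$ with $Q_M$.
If $G$ is simply laced, Corollary~\ref{cor:comparison}(2) gives
\[
	E(X)\cong\widetilde E\cong E(X')\cong Q_M,
\]
where $(\varphi,p)\in\widetilde E$ corresponds to $p$.
In both cases the last map in \eqref{eq:sequence} sends $p$ to the class of $p(x)$.
To obtain the exact sequence, we show that $p(x)\in[\fg,x]$ if and only if $p(x_s)=0$.

Write $p$ as the gradient of an invariant polynomial $\psi$, and let $z\in\fz(x)$.
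The nilpotent part of $x$ commutes with $x_s+tz$, so $\psi(x+tz)=\psi(x_s+tz)$ for all $t\in\C$.
Differentiating gives $(p(x),z)=(p(x_s),z)$ for the Killing form.
Since $[\fg,x]=\fz(x)^\perp$, we have $p(x)\in[\fg,x]$ exactly when $p(x_s)$ is orthogonal to $\fz(x)$.
Now $p(x_s)$ lies in the centre of $\fz(x_s)$.
This centre is contained in $\fz(x)$, and the Killing form is nondegenerate on it.
The exact sequence follows.

(1) Let $\Gamma$ be the stabilizer in $G$ of the line $\C x$.
Its dimension is $\dim\fz(x)+1$ if $x$ is nilpotent, and $\dim\fz(x)$ otherwise.
By the exact sequence, this equals $\dim\Aut^0(X)$.
The kernel of the action of $\Gamma$ on $X$ is finite, since $H^0(X,\fb)=0$.
To see that it is trivial, conjugate $x$ into $\fb$.
Then $X$ contains the lines $P_\alpha/B$ for all $\alpha\in\Delta$.
An element of the kernel is $B$-conjugate to some $t\in T$ that acts trivially on these lines.
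So $\alpha(t)=1$ for all $\alpha\in\Delta$, and $t=1$.
Hence $\Aut^0(X)=\Gamma^0$.

(2) The last term of the exact sequence is identified with the space of polynomials $q(t)=q_0+q_1t+q_2t^2$ that vanish at the eigenvalues of $x$, by $q\mapsto q_1p_1+q_2p_2$.
This gives the dimension.
Differentiating \eqref{eq:mobius} at $\mu(t)=t+\eps q(t)$ and $g=1+\eps z$ gives the vector field $q_2\eta_0+z$, where $[z,x]=-q(x)$.
Its class in $E(X)$ is that of $(q_2\eta_0,q(x))$.
Since the formula for $\eta_0$ makes sense on all of $\widetilde F$, this class corresponds to $q_1p_1+q_2p_2$.
These vector fields therefore span $H^0(X,TX)$.
The pairs $(\mu,g)$ form a connected family, so the automorphisms \eqref{eq:mobius} generate $\Aut^0(X)$.

(3) By the argument above, applied to $x'$, the space $\{p\in\cP\mid p(x_s)=0\}$ is isomorphic to the radical of the Killing form on $\fz(x')$.
This radical is the space of nilpotent elements of $\fz(x')$, which is complementary to the centre of $\fz(x_s)$.
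So its dimension is the semisimple rank of $Z_G(x_s)$.

Now let $x\in S$.
By the Jacobi identity, $z\in\fg$ normalizes $\fj$ exactly when $[z,x]\in\fj$.
By Proposition~\ref{prop:solutions}, every vector field is the sum of such a $z$ and a $J$-invariant section, and every such $z$ arises in this way.
The bracket of this vector field with an element of $\fj$ depends only on $z$.
Hence $J$ is normal in $\Aut^0(X)$, and the Lie algebras of $\Aut^0(X)$ and $N_G(J)$ have the same image in $\mathfrak{gl}(\fj)$.
It follows that $\Aut^0(X)$ preserves the open orbit $J\cdot o\cong J$.
So it is the semidirect product of $J$ and the stabilizer of $o$, which is connected and acts faithfully on $\fj$.
The group $(N_G(J)/J)^0$ also acts faithfully on $\fj$, so these two connected subgroups of $\mathrm{GL}(\fj)$ coincide.
\end{proof}

\begin{remark}
The hypothesis on the dimension cannot be omitted.
Let $G=\mathrm{PGL}_5$, let $x$ be the class of $A=\operatorname{diag}(1,0,0,0,0)$, and let $X$ be defined by
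\[
	AF_1\subseteq F_2,\qquad AF_2\subseteq F_4.
\]
The corresponding ideal is neither $\Delta$ nor a block ideal.
Since $e^{tA}\in\spanop(1,A)$, the map
\[
	(F_1,F_2,F_3,F_4)\longmapsto(e^{tA}F_1,F_2,F_3,F_4)
\]
is an automorphism of $X$.
Every line occurs as $F_1$, so the only element of $G$ that could induce it is $e^{tA}$.
For $e^t\ne1$, this element moves $F_2=\spanop(\e_2,\e_1+\e_3)$, which occurs in $X$ with $F_1=\C\e_2$ and $\e_1\in F_4$.
Thus conclusion (1) fails, both for $X$ and for its underlying reduced variety.
\end{remark}

\begin{remark}
For nonregular $x$, the hypothesis that $G$ be simply laced cannot be omitted either.
Let $x\in\mathfrak{sp}_4$ satisfy $x^2=1$, and let $M=\Delta$.
Then $X$ parametrizes the isotropic flags $F_1\subset F_2$ with $xF_1\subseteq F_2$.
Decompose a local generator of $F_1$ as $v_++v_-$ according to the eigenspaces of $x$.
The condition says that $v_+,v_-\in F_2$.
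Under $F_\bullet\mapsto F_1$, the scheme $X$ maps onto a smooth quadric surface.
The fibres are lines where $v_+=0$ or $v_-=0$, and are points elsewhere.
So $X$ has the expected dimension two.

The open sets $U_\pm=\{v_\pm\ne0\}$ cover $X$.
The automorphism $(F_1,F_2)\mapsto(F_1,e^{tx}F_2)$ is nontrivial on each of them for general $t$.
It is the identity on $U_+\cap U_-$, where $F_2=\spanop(v_+,v_-)$.
We may therefore choose $t$ independently on $U_+$ and $U_-$.
This gives a two-dimensional group of automorphisms fixing every $F_1$, and such a group meets $Z_G(x)$ trivially.
Since $Z_G(x)$ has semisimple rank one, conclusion (3) fails.

We have not determined $\Aut^0(X)$ for schemes of excess dimension, or for nonregular elements outside the simply laced types.
Nor have we considered the component group of $\Aut(X)$.
\end{remark}

\end{document}
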